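# Categorified skew Howe duality by long division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mackaay and Yonezawa proved that categorified quantum $\mathfrak{sl}_m$ acts on coloured $\mathfrak{sl}_N$ matrix factorizations, and that the resulting web category is equivalent to the category of projective modules over a level $N$ cyclotomic KLR algebra. We give a short proof of both statements. The Khovanov–Lauda relations come from division with remainder by a monic polynomial. One lifting lemma transfers them to matrix factorizations. The equivalence follows from an induction and a dimension count.

## 1. Introduction

Work over $\mathbb C$ and fix $N\ge2$, $m\ge2$, $d\ge0$. Let $\mathcal U$ be categorified quantum $\mathfrak{sl}_m$. Let $\mathrm{HMF}_{m,d,N}$ be the 2-category of $\mathfrak{sl}_N$ matrix factorizations [KR, Wu, Yo] of ladders with $m$ uprights and total colour $d$. Both are recalled in §2. The main theorem of [MY] has two parts, Theorems 9.2 and 9.7 of the June 2013 version, whose numbering we use.

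**Theorem 1.** *There is a degree-preserving linear 2-functor $\Gamma:\mathcal U\to\mathrm{HMF}_{m,d,N}$ sending each word in the $E_i,F_i$ to the factorization of the corresponding ladder. It sends dots, cups, caps and crossings to the unique homotopy classes that lift the operators of §3.1.*

**Theorem 2.** *Let $d=N\ell$ with $1\le\ell<m$, and let $\Lambda=N\omega_\ell$. Let $\mathcal W$ be the idempotent completion of the category of finite sums of shifted factorizations of ladders with bottom $(N^\ell,0^{m-\ell})$. Then $\Gamma$ makes $\mathcal W$ a strong 2-representation. As such it is equivalent to the category of finite-dimensional graded projective modules over the cyclotomic KLR algebra $R_\Lambda$.*

As in [MY], the strong 2-representation is the structure induced by the action of $\mathcal U$. It consists of the adjoint functors $E_i,F_i$, the KLR action and the commutation isomorphisms. Theorem 2 is stated in [MY] for $m\ge N\ell$.

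### Previous proofs

Mackaay and Yonezawa construct the generating morphisms by explicit manipulations of Koszul factorizations. For the relations they refer to Khovanov and Lauda's calculations with partial flag varieties [KL3, §6]; see also [MSV, §4]. They deduce Theorem 2 from Rouquier's uniqueness theorem [Ro, §5].

The known ways to shorten parts of this argument use more theory.

- Cautis–Lauda [CL] and Brundan [Br] prove general theorems that make some of the relations automatic.
- Elias–Losev [EL] check the bimodule relations in the diagrammatic calculus of singular Soergel bimodules.
- Becker [Be] identifies the factorizations of acyclic webs with Cohen–Macaulay approximations of Soergel bimodules, compatibly with tensor products.
- Queffelec–Rose [QR] construct a parallel action on foams. Khovanov–Robert–Wagner [KRW] identify braid-like foams with maps of singular Soergel bimodules.

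### What is new

The contribution of this paper is the proof, which has three parts.

1. We give a closed formula for the sideways crossing in terms of polynomial division (Lemma 3). Every relation involving cups or caps then follows in a few lines, for all weights at once. We use neither the flag 2-representation nor the theorems of [CL, Br].
2. Lemma 5 replaces all explicit morphisms of factorizations. No web decomposition theorems or Cohen–Macaulay approximations are needed.
3. We prove Theorem 2 without Rouquier's uniqueness theorem and without the cyclotomic categorification theorem.

Besides exactness of the Koszul complex of a homogeneous system of parameters, we use two facts. Both concern KLR algebras alone.

**(A) The polynomial representation** ([KL1, §2.3], [Ro, Proposition 3.12]). Attach a variable to each strand. Let a dot multiply by its variable, let a crossing of equal colours act by the divided difference, and let a crossing of distinct colours $i,j$ multiply by a polynomial $p_{ij}$ in the two variables. These operators satisfy the KLR relations in which the double crossing of $i\ne j$ equals $p_{ij}p_{ji}$.

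**(B) The $n$-strand part of $R_{N\omega_\ell}$ has dimension at most $N^n n!$.** By the explicit change of generators in [BK1], it is a sum of blocks of the level $N$ degenerate cyclotomic Hecke algebra, which has dimension $N^n n!$.

Several ideas are borrowed. The bimodules and their generating maps are those of [KL3, MSV]. The generating-function form of the relations, and the link with the Heisenberg algebra used in §5, can be found in [BSW]. Lemma 5 is an elementary case of stabilization [Ei, Be]. Step 3 of §5 is a Mackey-type induction in the spirit of [CR, Ro].

## 2. Definitions

### 2.1 Ladders and their factorizations

A *weight* is a vector $k\in\mathbb Z_{\ge0}^m$ with sum $d$. We identify it with the $\mathfrak{sl}_m$-weight $\lambda$ given by $\lambda_i=k_i-k_{i+1}$. All other $\mathfrak{sl}_m$-weights will be sent to zero.

Let $A_k$ be the polynomial ring on the coefficients of generic monic polynomials $P_1(z),\dots,P_m(z)$ of degrees $k_1,\dots,k_m$. Grade it so that roots have degree 2. Let $W_k\in A_k$ be the sum of the $(N+1)$-st powers of all the roots.

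A *step* is a pair $\alpha=(p\to q)$ of adjacent uprights, and its reverse is $\bar\alpha=(q\to p)$. Put
$$E_i=(i+1\to i),\qquad F_i=(i\to i+1).$$

For $0\le r\le k_p$, the *layer* $\alpha^{(r)}$ moves $r$ units from upright $p$ to upright $q$. Its variables are the coefficients of the bottom polynomials $P_j$, the top polynomials $P'_j$, and a monic rung polynomial $T$ of degree $r$. Its equations are the non-leading coefficients of
$$TP'_p-P_p,\qquad P'_q-TP_q,\qquad P'_j-P_j\quad(j\ne p,q).$$
The case $r=0$ is the identity layer $1_k$.

A *ladder* $u:k\to k'$ is a stack of layers, written with the bottom layer on the right. Let $O_u$ be the polynomial ring on all its variables. Let $\mathbf b=(b_\nu)$ list all its equations, and put
$$B_u=O_u/(\mathbf b).$$
This ring is an $(A_{k'},A_k)$-bimodule.

In each layer, write the top potential minus the bottom potential as a homogeneous combination of the equations. ([MY] uses difference quotients; the choice will not matter.) Summing gives $W_{k'}-W_k=\sum a_\nu b_\nu$. The factorization of $u$ is
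$$\hat u=O_u\otimes\textstyle\bigwedge(\xi_\nu),\quad\text{with differential }\ \partial+\sum a_\nu\xi_\nu,\quad\text{where }\ \partial=\sum b_\nu\,\partial/\partial\xi_\nu .$$
It is regarded as a factorization of $W_{k'}-W_k$ over $A_{k'}\otimes A_k$, and its differential has degree $N+1$.

We shift the gradings of $\hat u$ and $B_u$ by $-r(k_p-r)$ for each layer, with $k_p$ read at the bottom of that layer. This is the total shift in [MY, Definition 9.1]. For both $\hat u$ and $B_u$, stacking ladders is the tensor product over the intermediate ring.

The objects of $\mathrm{HMF}_{m,d,N}$ are the weights with all $k_j\le N$. Its 1-morphisms are sums of shifts of the $\hat u$, and its 2-morphisms are homotopy classes of morphisms. We write $\mathrm{EXT}$ for the space of homotopy classes of all degrees and both parities.

### 2.2 The 2-category $\mathcal U$

For a Laurent series $g$ in $z^{-1}$, let $[g]_+$ be its polynomial part, let $[g]_-=g-[g]_+$, and let $\operatorname{Res}g$ be the coefficient of $z^{-1}$.

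We use the presentation of [CL, §2] with the scalars of [MY]: $t_{i,i+1}=-1$, and $t_{ij}=1$ otherwise. The 1-morphisms are sums of shifts of words in the steps. The generating 2-morphisms are:

- dots $x$, of degree 2;
- crossings $\tau_{ij}:E_iE_j\to E_jE_i$, of degree $-2$, $1$ or $0$ according as $|i-j|$ is $0$, $1$ or larger;
- cups $\eta_\alpha:1_\lambda\to\bar\alpha\alpha1_\lambda$ and caps $\epsilon_\alpha:\bar\alpha\alpha1_\lambda\to1_\lambda$, of degree $1+\lambda_i$ for $\alpha=E_i$ and $1-\lambda_i$ for $\alpha=F_i$.

A 2-morphism $\phi:\alpha\beta\to\gamma\delta$ has two rotations:
$$\rho\phi:\ \beta\bar\delta\xrightarrow{\eta_\alpha}\bar\alpha\alpha\beta\bar\delta\xrightarrow{\phi}\bar\alpha\gamma\delta\bar\delta\xrightarrow{\epsilon_{\bar\delta}}\bar\alpha\gamma,$$
$$\rho'\phi:\ \bar\gamma\alpha\xrightarrow{\eta_{\bar\beta}}\bar\gamma\alpha\beta\bar\beta\xrightarrow{\phi}\bar\gamma\gamma\delta\bar\beta\xrightarrow{\epsilon_\gamma}\delta\bar\beta .$$
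The sideways crossings are $\sigma_{ij}=\rho\tau_{ij}:E_jF_i\to F_iE_j$ and $\sigma'_{ij}=\rho'\tau_{ji}:F_iE_j\to E_jF_i$.

The following list contains all the defining relations.

**(U1)** Cups and caps satisfy the zigzag identities, so $\rho'=\rho^{-1}$. Dots slide around cups and caps.

**(U2)** The dots and the $\tau_{ij}$ satisfy the KLR relations. The signs are fixed by $\tau_{ii}x_{\rm left}-x_{\rm right}\tau_{ii}=1$ and, for $|i-j|=1$, by $\tau_{ji}\tau_{ij}=t_{ij}x_{\rm left}+t_{ji}x_{\rm right}$.

**(U3)** $t_{ij}^{-1}\rho^2\tau_{ij}=t_{ji}^{-1}\rho^{-2}\tau_{ij}$. This common value is the downward crossing.

**(U4)** For $i\ne j$, both $\sigma_{ij}\sigma'_{ij}$ and $\sigma'_{ij}\sigma_{ij}$ are $t_{ij}$ times the identity.

**(U5)** There are mutually inverse Laurent series $C_{E_i},C_{F_i}$ over $\mathrm{End}(1_\lambda)$, with leading terms $z^{\lambda_i}$ and $z^{-\lambda_i}$, such that $\epsilon_\alpha x^r\eta_\alpha=\operatorname{Res}(z^rC_\alpha)$ for $r\ge0$. Their remaining coefficients are the "fake bubbles".

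**(U6)** The curl relations, with one end bent up, are
$$\sigma_{ii}\eta_{F_i}=-[C_{F_i}]_+(x)\,\eta_{E_i},\qquad \sigma'_{ii}\eta_{E_i}=[C_{E_i}]_+(x)\,\eta_{F_i}.$$

**(U7)** With $\Sigma_{E_i}=\sigma_{ii}\sigma'_{ii}$ and $\Sigma_{F_i}=\sigma'_{ii}\sigma_{ii}$,
$$1_{\bar\alpha\alpha}+\Sigma_\alpha=\sum_{a,b\ge0}x^a\eta_\alpha\circ\operatorname{Res}(z^{-a-b-2}C_{\bar\alpha})\circ\epsilon_\alpha x^b .$$

## 3. The action on bimodules

For a step $\alpha=(p\to q)$, write $P=P_p$ and $Q=P_q$ for the bottom polynomials on its source and target. Then
$$B_\alpha=A_k[s]/(P(s)),$$
with top polynomials $P(z)/(z-s)$ and $(z-s)Q(z)$. Thus a step adjoins a root of $P$ and moves it to $Q$.

For a word $u$, the ring $B_u$ is obtained by adjoining one root per letter. We represent its elements by polynomials in these roots with coefficients in the *bottom* ring $A_k$. A bimodule map applied to a subword treats the other roots as constants.

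Adjoining a root of the polynomial $1$ gives the zero ring. So $B_u=0$ if $u$ passes through a vector with a negative entry, and the formulas below include this case.

### 3.1 The generators

**Dots.** A dot multiplies by the root of its letter.

**Cups and caps.** Let $s$ be the root of $\alpha$ and $t$ the root of $\bar\alpha$. Then
$$B_{\bar\alpha\alpha}=\frac{A_k[s,t]}{(P(s),\ (t-s)Q(t))},\qquad B_{\alpha\bar\alpha}=\frac{A_k[s,t]}{(Q(t),\ (s-t)P(s))}.$$
Define
$$\eta_\alpha(1)=Q(t),\qquad \epsilon_\alpha(f(s,t))=\operatorname{Res}\frac{f(z,z)}{P(z)}.$$
The top and bottom polynomials of $B_{\bar\alpha\alpha}$ agree modulo $t-s$. The element $t-s$ kills $Q(t)$, and $\epsilon_\alpha$ factors through $B_{\bar\alpha\alpha}/(t-s)=A_k[z]/(P)$. Hence both maps are bimodule maps, and dots slide around them.

**Crossings.** Call two steps *parallel* if both are $E$'s or both are $F$'s. Say that $\alpha$ *feeds* $\beta$ if the target of $\alpha$ is the source of $\beta$. For parallel steps $\alpha,\beta$ with roots $x,y$, define $c_{\alpha\beta}:B_{\alpha\beta}\to B_{\beta\alpha}$ by
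$$c_{\alpha\beta}f=\begin{cases}\dfrac{f(x,y)-f(y,x)}{x-y}&\text{if }\alpha=\beta,\text{ with $x$ the root of the left letter},\\[1ex] (x-y)f&\text{if $\alpha$ feeds $\beta$},\\ f&\text{otherwise.}\end{cases}$$
These are bimodule maps:

- If $\alpha=\beta$, the relations are the coefficients of the remainder of $P$ on division by $(z-x)(z-y)$. They and the top polynomials are symmetric in $x,y$. The divided difference is linear over symmetric polynomials.
- If $\alpha$ feeds $\beta$, then $B_{\beta\alpha}=A_k[x,y]/(P(x),(y-x)Q(y))$ and $B_{\alpha\beta}=B_{\beta\alpha}/(Q(y))$, with the same top polynomials. So $c_{\beta\alpha}$ is the quotient map, and $c_{\alpha\beta}$ multiplies by an element that kills $Q(y)$.
- If $\alpha$ and $\beta$ have no upright in common, the two bimodules are equal.

Put $\tau_{ij}=c_{E_iE_j}$. Since $1\in B_\alpha$ has degree $1-k_p$, the maps $\eta_\alpha$ and $\epsilon_\alpha$ have degree $1+k_q-k_p$, and the crossings have degree $-2$, $1$ or $0$, as required.

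On polynomial representatives, dots and crossings are the operators of (A). For colours $i,i+1$, the double crossing is the root of $E_{i+1}$ minus the root of $E_i$. Hence **(U2)** holds.

### 3.2 Rotating a crossing

Write $Q[t,z]=(Q(z)-Q(t))/(z-t)$. Expanding $1/(z-t)$ in powers of $z^{-1}$ gives
$$\operatorname{Res}\frac{g(z)}{z-t}=[g]_+(t)\tag{1}$$
for every Laurent series $g$. Consequently, for a polynomial $g$,
$$\operatorname{Res}\frac{Q[t,z]\,g(z)}{Q(z)}=g(t)-Q(t)\,[g/Q]_+(t).\tag{2}$$
This is the remainder of $g$ on division by $Q$. Put
$$D_\alpha f=f(s,t)-Q(t)\left[\frac{f(z,z)}{Q(z)}\right]_+\!(t),\qquad D_{\bar\alpha}f=f(s,t)-P(s)\left[\frac{f(z,z)}{P(z)}\right]_+\!(s).$$
Let $\theta_{\beta\alpha}=-1$ if $\beta=\alpha$ or $\beta$ feeds $\alpha$, and let $\theta_{\beta\alpha}=1$ otherwise.

**Lemma 3.** *The zigzag identities hold. For parallel steps $\alpha,\beta$:*

*(a) The map $\rho c_{\alpha\beta}:B_{\beta\bar\alpha}\to B_{\bar\alpha\beta}$ is $f\mapsto f$ if $\alpha\ne\beta$, and is $D_\alpha$ if $\alpha=\beta$.*

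*(b) The map $\rho'c_{\beta\alpha}:B_{\bar\alpha\beta}\to B_{\beta\bar\alpha}$ is $f\mapsto\theta_{\beta\alpha}f$ if $\alpha\ne\beta$, and is $-D_{\bar\alpha}$ if $\alpha=\beta$.*

*Proof.* In both parts the input is $f(s,w)$, where $s$ is the root of $\beta$ and $w$ is the root of $\bar\alpha$. The cup creates letters $\alpha,\bar\alpha$ with roots $x,t$, and the cap sets $x=w=z$. When $\alpha=\beta$, the output of the crossing is symmetric in $x,s$, so we may still call the capped root $x$.

(a) The composite is $\beta\bar\alpha\to\bar\alpha\alpha\beta\bar\alpha\to\bar\alpha\beta\alpha\bar\alpha\to\bar\alpha\beta$. The cup multiplies by $\tilde Q(t)$, where $\tilde Q$ is the polynomial on upright $q$ above $\beta\bar\alpha$. The cap has denominator $Q(z)$. There are three cases.

*The step $\beta$ does not touch $q$.* Then $\tilde Q(t)=Q[t,w]$ and the crossing does nothing. Since $Q(t)=0$ in the target, (2) gives $f(s,t)$.

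*The step $\alpha$ feeds $\beta$.* Then $\tilde Q(t)$ is the second divided difference $(Q[t,w]-Q[t,s])/(w-s)$, and the crossing multiplies by $x-s$. The result is
$$\operatorname{Res}\frac{(Q[t,z]-Q[t,s])\,f(s,z)}{Q(z)}.$$
In the target $Q[t,s]=Q(t)=0$, so (2) again gives $f(s,t)$.

*The steps are equal.* Then $\tilde Q(t)=(t-s)Q[t,w]$, and the result is (2) applied to
$$g(z)=\frac{(t-s)f(s,z)-(t-z)f(z,z)}{z-s}.$$
Here $g(t)=f(s,t)$, and $g(z)\equiv f(z,z)$ modulo $t-s$. Since $(t-s)Q(t)=0$ in the target, we get $D_\alpha f$.

(b) The composite is $\bar\alpha\beta\to\bar\alpha\beta\alpha\bar\alpha\to\bar\alpha\alpha\beta\bar\alpha\to\beta\bar\alpha$. The cup multiplies by $P(x)$. The cap has denominator $\tilde P(z)$, the polynomial on upright $p$ above $\beta\bar\alpha$.

*The step $\beta$ does not touch $p$.* Then $\tilde P=(z-t)P$ and the crossing does nothing. By (1) the result is $f(s,t)$.

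*The step $\beta$ feeds $\alpha$.* Then $\tilde P=(z-s)(z-t)P$ and the crossing multiplies by $s-x$. The result is $-f(s,t)$.

*The steps are equal.* Then $\tilde P=(z-t)P/(z-s)$. The crossing gives $(f(x,w)P(s)-f(s,w)P(x))/(x-s)$. By (1) the result is
$$\operatorname{Res}\frac{f(z,z)P(s)-f(s,z)P(z)}{(z-t)P(z)}=P(s)\left[\frac{f(z,z)}{P(z)}\right]_+\!(t)-f(s,t).$$
Since $(s-t)P(s)=0$ in the target, this is $-D_{\bar\alpha}f$.

Finally, delete $\beta$ from the first case of (a) and of (b). The same two computations prove the two zigzag identities for $\bar\alpha$. ∎

### 3.3 The remaining relations

Relation **(U1)** is now proved.

**(U3).** Lemma 3 says that $\rho^{-1}c_{\beta\alpha}=\theta_{\beta\alpha}\,\rho c_{\bar\beta\bar\alpha}$. Applying this to $F$'s and to $E$'s gives
$$\rho^2\tau_{ij}=\theta_{F_iF_j}\,c_{F_iF_j},\qquad \rho^{-2}\tau_{ij}=\theta_{E_iE_j}\,c_{F_iF_j}.$$
For $i\ne j$ the two signs are $t_{ij}$ and $t_{ji}$. For $i=j$ both are $-1$. So (U3) holds, and the downward crossing is $\pm c_{F_iF_j}$.

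**(U4).** By Lemma 3, $\sigma_{ij}f=f$ and $\sigma'_{ij}f=\theta_{E_jE_i}f=t_{ij}f$.

**(U5).** We have $\epsilon_\alpha x^r\eta_\alpha=\operatorname{Res}(z^rQ/P)$. Take $C_\alpha=Q/P$, so that $C_{\bar\alpha}=P/Q$.

**(U6).** By Lemma 3, $\sigma_{ii}=D_{E_i}$ and $\sigma'_{ii}=-D_{F_i}$. Both relations follow from
$$D_\alpha\eta_{\bar\alpha}(1)=D_\alpha(P(s))=-[P/Q]_+(t)\,Q(t),$$
which holds because $P(s)=0$ in $B_{\bar\alpha\alpha}$.

**(U7).** We have $\Sigma_\alpha=-D_\alpha D_{\bar\alpha}$. Let $g(z)=f(z,z)$. Setting $s=t=z$ in the formula for $D_{\bar\alpha}f$ gives $P\cdot[g/P]_-$. Using $P(s)=0$ again,
$$f-D_\alpha D_{\bar\alpha}f=Q(t)\,\Big[\,C_{\bar\alpha}\cdot[g/P]_-\Big]_+(t).$$
Substitute $[g/P]_-=\sum_{b\ge0}\epsilon_\alpha(x^bf)\,z^{-b-1}$. The coefficient of $z^a$ in $C_{\bar\alpha}z^{-b-1}$ is $\operatorname{Res}(z^{-a-b-2}C_{\bar\alpha})$, so this is (U7).

Thus $u\mapsto B_u$ defines a 2-functor from $\mathcal U$ to graded bimodules.

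**Corollary 4.** *For $i\ne j$ we have $B_{E_iF_j}\cong B_{F_jE_i}$. If $n=k_p-k_q\ge0$, then*
$$(D_\alpha,\ \eta_\alpha,\ x\eta_\alpha,\dots,x^{n-1}\eta_\alpha):\ B_{\alpha\bar\alpha}\oplus A_k^{\oplus n}\longrightarrow B_{\bar\alpha\alpha}$$
*is an isomorphism, where the copies of $A_k$ are shifted by $1-n,3-n,\dots,n-1$.*

*Proof.* The first claim is (U4). The displayed map is onto by (U7), whose nonzero terms have $a<n$. Both sides are free over the bottom ring, of rank $k_q(k_p+1)+n=k_p(k_q+1)$. So the map is bijective. ∎

## 4. Proof of Theorem 1

For a ladder $u:k\to k'$, let $\pi_u:\hat u\to B_u$ be the projection that kills all $\xi_\nu$ and $b_\nu$. Regard $B_u$ as even, with zero differential. Then $\pi_u$ commutes with the differentials. Write $\mathrm{HOM}$ for the 2-periodic complex spanned by homogeneous $A_{k'}\otimes A_k$-linear maps.

**Lemma 5.** *Let $u,u':k\to k'$ be ladders. Composition with $\pi_u$ is a surjective quasi-isomorphism*
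$$\mathrm{HOM}(\hat u',\hat u)\to\mathrm{HOM}(\hat u',B_u).$$
*Every homogeneous bimodule map $f:B_{u'}\to B_u$ has a lift, that is, a morphism $\hat f:\hat u'\to\hat u$ with $\pi_u\hat f=f\pi_{u'}$. The lift is unique up to homotopy.*

*Proof.* Each layer $\alpha^{(r)}$ adds $d+r$ variables and $d+r$ equations. The only common zero of $\mathbf b$ and the variables of $A_k$ is the origin, because a monic divisor of a power of $z$ is a power of $z$. So $\mathbf b$ is part of a homogeneous system of parameters of $O_u$, and its Koszul complex resolves $B_u$. In other words, $L=\ker\pi_u$ is exact under $\partial$.

Since $\hat u'$ is graded free, the map in the lemma is onto, and its kernel $\mathrm{HOM}(\hat u',L)$ is exact under $\partial$. The full differential on this kernel is $\partial$ plus terms that do not lower the exterior degree in $L$.

Let $\phi$ be a cycle in the kernel, and let $\phi_j$ be its component of lowest exterior degree. Then $\partial\phi_j=0$, so $\phi_j=\partial\psi$ for some $\psi$ of exterior degree $j+1$. Subtracting the full differential of $\psi$ leaves a cycle in exterior degrees greater than $j$. The exterior degree is bounded, so repeating this shows that $\phi$ is a boundary. Hence the kernel is acyclic.

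Under a surjection of complexes with acyclic kernel, every cycle lifts to a cycle, uniquely up to a boundary. Apply this to the cycle $f\pi_{u'}$. ∎

Sums and composites of lifts are lifts. So are tensor products, because $\pi_{u_1u_2}=\pi_{u_1}\otimes\pi_{u_2}$. The unit isomorphisms $\hat1\otimes\hat u\simeq\hat u\simeq\hat u\otimes\hat1$ are the lifts of those for bimodules. By uniqueness, every identity between bimodule maps holds between their lifts, including the coherence identities. So $B_u\mapsto\hat u$, $f\mapsto\hat f$ is a 2-functor.

**Lemma 6.** *If some $k_j>N$, then $\hat1_k\simeq0$. Otherwise $\mathrm{EXT}(\hat1_k,\hat1_k)$ is even and is the quotient of $A_k$ by the partial derivatives of $W_k$. This quotient is $\mathbb C$ if every $k_j$ is $0$ or $N$.*

*Proof.* For $1_k$, the equations are the differences $e'-e$ of top and bottom variables. Differentiating $\sum a_e(e'-e)=W'_k-W_k$ shows that $a_e$ has image $\partial W_k/\partial e$ in $A_k$. By Lemma 5, $\mathrm{EXT}(\hat1_k,\hat1_k)$ is the homology of $\mathrm{HOM}(\hat1_k,A_k)$, which is the Koszul complex on these derivatives.

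Take one upright, with polynomial $z^n+e_1z^{n-1}+\dots+e_n$. Put $G(y)=1+e_1y+\dots+e_ny^n$ and $1/G=\sum h_ry^r$. The power sums $p_r$ of its roots satisfy $\sum p_ry^r/r=-\log G$. Therefore
$$\partial W_k/\partial e_j=-(N+1)\,h_{N+1-j}.$$
If $n>N$, one of these is a nonzero constant, and the complex is acyclic.

Suppose $n\le N$. At a common zero of $h_{N+1-n},\dots,h_N$, the recursion for the $h_r$ makes $1/G$ a polynomial, which forces $G=1$. So, when all $k_j\le N$, the derivatives form a system of parameters and the homology is the stated quotient. For $n=N$, the elements $h_1,\dots,h_N$ generate the ideal $(e_1,\dots,e_N)$. ∎

Compose the 2-functor of §3 with $f\mapsto\hat f$. By Lemma 6 and the unit isomorphisms, a ladder passing through a weight with an entry greater than $N$ has contractible factorization. Such weights are zero objects and can be discarded. This proves Theorem 1. ∎

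Lemma 6 also gives the condition on identity 1-morphisms in [CL, Definition 1.2]: they have no endomorphisms of negative degree, and only scalars in degree zero.

**Comparison with [MY].** The polynomial operators induced by Mackaay and Yonezawa's generators are listed in [MY, §8.2 and Definition 9.1]. Their dots and crossings are those above. Their cups multiply by $\pm Q(t)$. Their caps identify the two rung variables and then apply an iterated divided difference, which is $\pm\operatorname{Res}(f(z,z)/P(z))$ by Lagrange interpolation. So by Lemma 5 our generators are theirs, up to the sign normalization of cups and caps. They take these signs from [MSV], while ours are normalized for the relations of [CL].

## 5. Proof of Theorem 2

Let $V$ be the identity factorization of the weight $(N^\ell,0^{m-\ell})$. Through $\Gamma$, the 2-category $\mathcal U$ acts on $\mathcal W$ by stacking ladders, and the isomorphisms of Corollary 4 lift. Lemma 6 gives
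$$\mathrm{EXT}(V,V)=\mathbb C,\qquad E_iV=0\ \text{ for all }i,\qquad F_iV=0\ \text{ for }i\ne\ell.\tag{3}$$
The vanishing holds because each of these steps produces an entry $-1$ or $N+1$.

For $\mathbf i=(i_1,\dots,i_n)$, call $F_{\mathbf i}V=F_{i_n}\cdots F_{i_1}V$ a *monomial of length $n$*. Between objects of different weights, $\mathrm{EXT}$ is zero by definition.

### Step 1. The homomorphism

The algebra $R_\Lambda$ is the KLR algebra of downward diagrams modulo the following relations: the rightmost strand vanishes if its colour is not $\ell$, or if it carries $N$ dots. Write $e(\mathbf i)$ for its idempotents and $R_\Lambda(n)$ for its $n$-strand part.

Downward diagrams act on monomials, and the first relation holds by (3). On $F_\ell V$ we have $P_\ell(x)=0$. The non-leading coefficients of $P_\ell$ are endomorphisms of $V$ of positive degree, so they vanish by (3). Thus $x^N=0$. We obtain graded homomorphisms
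$$\Phi_n:R_\Lambda(n)\longrightarrow\bigoplus_{\mathbf i,\mathbf j}\mathrm{EXT}(F_{\mathbf i}V,F_{\mathbf j}V),$$
where $\mathbf i$ and $\mathbf j$ have length $n$.

### Step 2. Monomials generate $\mathcal W$

By Corollary 4, $E_iF_jY$ is a summand of a sum of $F_jE_iY$ and shifts of $Y$. Induction starting from $E_iV=0$ gives:

> $(*)$ If $Y$ is a monomial of length $n$, then $E_iY$ is a summand of a finite sum of shifted monomials of length $n-1$.

Hence every word applied to $V$ is a summand of a sum of shifted monomials.

For thick rungs, note that the ring $B_{\alpha^r}$ is obtained from $B_{\alpha^{(r)}}$ by successively adjoining the roots of $T$. It is therefore free over $B_{\alpha^{(r)}}$, with a homogeneous basis containing 1. So a shift of $B_{\alpha^{(r)}}$ is a bimodule summand of $B_{\alpha^r}$, and this splitting lifts by Lemma 5. Thus every object of $\mathcal W$ is a summand of a sum of shifted monomials.

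### Step 3. $\Phi_n$ is surjective

We use induction on $n$. The case $n=0$ is (3). For a morphism $g:X\to E_iM$, put
$$g^\sharp=(\epsilon_{E_i}1_M)\circ(1_{F_i}g):F_iX\to M.$$
By (U1), $g\mapsto g^\sharp$ is a bijection.

Let $X,Y$ be monomials of length $n-1$. Every morphism $F_iX\to F_jY$, of either parity, is $g^\sharp$ for some $g:X\to E_iF_jY$. Expand the identity of $E_iF_j$ using (U4) or (U7), and recall that $\sigma'_{ji}=\pm\rho c_{F_iF_j}$. Then expand the identity of $E_iY$ using $(*)$. This writes $g$ as a linear combination of morphisms of two kinds.

The first kind occurs only for $i=j$. It is $(x^a\eta_{F_i}1_Y)\circ g_1$ with $g_1:X\to Y$. Its image under $\sharp$ is
$$(x^a1_Y)\circ(1_{F_i}g_1).$$

The second kind is $((\rho c_{F_iF_j})1_Y)\circ(1_{F_j}h)\circ g_2$. Here $g_2:X\to F_jZ$ and $h:Z\to E_iY$, and $Z$ is a monomial of length $n-2$. By the definition of $\rho$ and one zigzag identity, its image under $\sharp$ is
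$$(1_{F_j}h^\sharp)\circ(c_{F_iF_j}1_Z)\circ(1_{F_i}g_2).$$

The morphisms $g_1,g_2,h^\sharp$ go between monomials of length $n-1$, so they lie in the image of $\Phi_{n-1}$. Both displayed morphisms are obtained from them by adding a strand, dots and a crossing. Hence they lie in the image of $\Phi_n$. In particular, all odd $\mathrm{EXT}$ groups in $\mathcal W$ vanish.

### Step 4. The dimension of the target

Let $v$ be a highest weight vector of the irreducible $\mathfrak{sl}_m$-module of highest weight $\Lambda$. Let $E_i,F_i$ act on this module as the Chevalley generators. A word $u$ of total weight zero satisfies $uv=\langle u\rangle v$ for a scalar $\langle u\rangle$. We claim that
$$\dim\mathrm{EXT}(V,uV)=\langle u\rangle .$$

By (3), both sides are 1 for the empty word and 0 if the rightmost letter is an $E$. Any other word of weight zero has the form $u_1E_iF_ju_2$, and
$$\langle u_1E_iF_ju_2\rangle=\langle u_1F_jE_iu_2\rangle+\delta_{ij}\,\mu_i\,\langle u_1u_2\rangle,$$
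where $\mu$ is $\Lambda$ plus the weight of $u_2$. By Corollary 4, the dimensions obey the same recursion. The claim, including finiteness, follows by induction on the length and on the number of pairs with an $E$ to the left of an $F$.

If $\mathbf j$ is a rearrangement of $\mathbf i$, adjunction now gives
$$\dim\mathrm{EXT}(F_{\mathbf i}V,F_{\mathbf j}V)=\langle E_{i_1}\cdots E_{i_n}F_{j_n}\cdots F_{j_1}\rangle.\tag{4}$$

### Step 5. $\Phi_n$ is injective

First suppose that $n\le\min(\ell,m-\ell)$. Put $E=\sum E_i$ and $F=\sum F_i$. Then $[E,F]$ acts on the weight $k$ by $k_1-k_m$.

If $F_{\mathbf i}v\ne0$, then $|i_a-\ell|<a$ for all $a$. Otherwise the first offending letter would commute with all the earlier ones and kill $v$. So for $r<n$, the nonzero terms of $F^rv$ involve neither $F_1$ nor $F_{m-1}$. They have $k_1=N$ and $k_m=0$, and so $[E,F]F^rv=NF^rv$. It follows that $EF^{r+1}v=(r+1)NF^rv$ for $r<n$, and therefore
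$$E^nF^nv=N^n n!\,v .$$
By (4), the target of $\Phi_n$ has dimension $N^n n!$. By (B) and Step 3, $\Phi_n$ is bijective. In particular, when $\mathbf j$ is a rearrangement of $\mathbf i$,
$$\dim e(\mathbf j)R_\Lambda e(\mathbf i)=\langle E_{i_1}\cdots E_{i_n}F_{j_n}\cdots F_{j_1}\rangle.\tag{5}$$

For general $n$, replace $(m,\ell)$ by $(m+2n,\ell+n)$ and add $n$ to every colour. This puts us in the case just treated. Neither side of (5) changes, since each depends only on the positions of the colours relative to $\ell$. So (5) always holds. Together with (4) and Step 3, it shows that every $\Phi_n$ is an isomorphism.

### Step 6. The equivalence

We use right modules; reflecting diagrams identifies them with left modules. Define a functor $\Psi$ by $\Psi(e(\mathbf i)R_\Lambda)=F_{\mathbf i}V$, and by $\Phi$ on morphisms. Extend it to shifts, sums and summands. It is fully faithful by Step 5 and essentially surjective onto $\mathcal W$ by Step 2.

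On projective modules, $F_i$ is induction, which adds a strand of colour $i$ on the left. Dots and crossings act on the added strands. So, by construction, there are isomorphisms $\Psi F_i\cong F_i\Psi$ that respect dots and crossings.

In both categories $E_i$ is right adjoint to $F_i$, up to the same grading shift. Since $\Psi$ is an equivalence, taking adjoints gives isomorphisms $\Psi E_i\cong E_i\Psi$ that respect units and counits. Hence $\Psi$ is an equivalence of strong 2-representations. ∎

As in [MY, Corollary 9.8], Theorem 2 can be combined with [BK2] and [CKM] to identify the Grothendieck group of $\mathcal W$ with the space of webs. Neither result was used above.
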